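\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Synchronization of RBMs in polyhedra]{Exponential synchronization of reflected Brownian motions in non-convex polyhedra}
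\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two reflected Brownian motions (RBMs) driven by the same Brownian motion form a synchronous coupling. Burdzy and Chen proved that their distance tends to zero in every planar polygon. In three dimensions, Burdzy, Chen and Pal showed that it does not tend to zero outside a small ball in a torus, their ``Brownian earthworm'', and predicted that a cubical earthworm behaves in the opposite way. We prove that the distance tends to zero exponentially fast, uniformly in the starting points, in every bounded Lipschitz polyhedron of every dimension, and outside every small polyhedral earthworm. No convexity and no condition on the angles is required. For planar polygons without perpendicular sides we also find the exact rate, which is faster than exponential: if the paths never meet, then minus the logarithm of their distance, divided by $t^2$, converges to an explicit stable law of index $1/2$. The proofs combine a contraction that takes place once the RBM has visited every face with a bound on the separation that a non-convex edge can create.
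\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $X$ and $Y$ be normally reflected Brownian motions (RBMs) in a domain $D$, driven by one Brownian motion. Their difference changes only when one of them is on the boundary. A basic question is whether the boundary makes them forget their initial separation; that is, whether $|X_t-Y_t|\to0$. In a convex domain the distance never increases. In a non-convex domain it can, and the answer depends on the shape of the boundary.

Burdzy and Chen \cite{BC} proved convergence in all planar polygonal domains. Burdzy, Chen and Pal \cite{BCP} proved that convergence fails when $D$ is the complement of a small ball in a three-dimensional flat torus. They view the ball as an earthworm that follows a Brownian path and pushes soil particles aside, so that convergence means compaction of the soil. In \cite[Section 1]{BCP} they state their belief that the soil is compacted if the earthworm is a cube. We settle the convergence question for bounded Lipschitz polyhedra in all dimensions, and we confirm this prediction for small earthworms of every polyhedral shape.

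The difficulty lies at the non-convex edges, across which the two processes can be split. An edge has codimension two, so it is only barely polar. Consequently, an RBM that comes within distance $\delta$ of an edge typically returns to that distance about $\log(1/\delta)$ times, and each return may enlarge a separation of size $\delta$ by a constant factor. In dimension three and higher, the component of $Y-X$ along the edge is not contracted during these returns. We show that the total enlargement caused by all the returns has a polynomial tail that does not depend on $\delta$. It is then outweighed by the contraction gained elsewhere on the boundary.

The paper contains the following results:
\begin{itemize}
\item exponential synchronization in bounded Lipschitz polyhedra of any dimension (Theorem \ref{thm:main});
\item compaction of the soil by polyhedral earthworms (Corollary \ref{cor:worm});
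\item the exact order $t^2$, and the limit law, of $-\log|X_t-Y_t|$ in planar polygons (Theorem \ref{thm:plane}).
\end{itemize}
We do not identify the exact almost sure rate in dimension three and higher, and we do not treat large obstacles in the torus.

\subsection{Prior results}

Cranston and Le Jan \cite{CL} studied synchronous couplings in convex planar domains and showed that, for a large class of them, the paths never meet. The closest predecessor of this work is \cite{BC}, which proves almost sure convergence in planar polygonal domains and lip domains. For smooth planar domains, Burdzy, Chen and Jones \cite{BCJ} computed a Lyapunov exponent and proved that it gives the rate of convergence whenever it has the contracting sign. It is observed in \cite{BCJ} and \cite{BCP} that rounded corners favor this sign. These observations concern the linearized flow in a smooth domain, and do not control the splitting at a true edge. We know of no earlier convergence theorem for general non-convex polyhedra in dimension three or more, nor of an earlier determination of the rate in polygons.

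Several ingredients of our proofs have antecedents. In a convex polyhedron the derivative of the flow is a product of projections; see Andres \cite{An}. Lipshutz and Ramanan \cite{LR} proved that in a simple convex cone this product is a strict contraction, uniformly in the number of factors, once every face has been visited. They combined this with a lower bound on the probability of visiting every face. We use the same technique, and Lemma \ref{lem:contract} is the form it takes for the difference of two RBMs. The idea of bringing the processes together by making one pursue the other appears in \cite[Lemma 3.1]{BCJ}; see also \cite[Lemma 3.3]{BC}. Section \ref{sec:access} gives a version that does not require continuity of the Skorokhod map. The stable law in Theorem \ref{thm:plane} arises by the mechanism familiar from Brownian windings \cite{Sp,PY}.

\subsection{Outline of the paper}

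Section \ref{sec:setup} describes the domains and the coupling, and Section \ref{sec:main} states the results. Section \ref{sec:contract} treats the coupling away from the edges and Section \ref{sec:wedge} treats it near a single edge. The two are combined in Section \ref{sec:local} to show that nearby processes are likely to synchronize. Section \ref{sec:access} shows that the processes do come close, and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:plane} concerns polygons. An elementary geometric lemma is proved in the Appendix.

\subsection{Notation}

Throughout, $d\ge2$ and $\T=\R^d/\ell\mathbb Z^d$ is a flat torus. For $v\in\T$, $|v|$ is the distance from $v$ to $0$, and in inner products $v$ stands for a shortest representative. The open ball with center $x$ and radius $r$ is $\B(x,r)$, and $|D|$ is the volume of $D$. The letters $c$ and $C$ denote positive finite constants that may change from line to line. Unless stated otherwise they depend only on the domain. We write $B$ for a standard Brownian motion and $\{\F_t\}$ for its augmented filtration.

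\section{Reflected Brownian motion in a Lipschitz polyhedron}\label{sec:setup}

\subsection{The domain}

\begin{defn}
A \emph{Lipschitz polyhedron} is a bounded connected open subset $D$ of $\R^d$ or $\T$ such that $\ol D$ is a finite union of $d$-simplices and, near each boundary point, $D$ is the region above the graph of a Lipschitz function in suitable orthonormal coordinates.
\end{defn}

\begin{ass}\label{ass}
$D$ is a Lipschitz polyhedron, and either
\begin{itemize}
\item[(a)] $D\subset\R^d$; or
\item[(b)] $D\subset\T$, and $\T\setminus D$ is nonempty and lies in an open ball of radius $\ell/10$.
\end{itemize}
\end{ass}

This assumption is in force from now on. In the proofs we also assume $\diam D\le1$, as Brownian scaling permits.

Fix a triangulation of $\ol D$, with small simplices in case (b). The $(d-1)$-simplices in $\partial D$ are called \emph{facets}, and the $(d-2)$-simplices in $\partial D$ are called \emph{edges}. Let $n_F$ be the inward unit normal of the facet $F$. These normals span $\R^d$, because in every direction some line crosses a facet transversally. For $m=2,3$ let $S_m$ be the union of the $(d-m)$-simplices in $\partial D$, and set
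$$r_m(x):=\dist(x,S_m),\qquad D^*:=\ol D\setminus S_2 .$$
The distance to the empty set is taken to be $1$, so $r_3\equiv1$ when $d=2$. A \emph{wedge} is a set isometric to the product of $\R^{d-2}$ and a planar sector with angle in $(0,2\pi)$. Fix a closed ball $Q_0\subset D$, with center $x_0$.

\begin{lem}\label{lem:geom}
There are $K\ge1$ and $\delta_*>0$ with the following properties.
\begin{itemize}
\item[(i)] If $F$ is a facet and $x\in F\setminus S_2$, then $\B(x,r_2(x)/K)$ meets no other facet, and in this ball $D$ coincides with $\{z:(z-x)\cdot n_F>0\}$.
\item[(ii)] To each edge $E$ there corresponds a wedge $W_E$ such that, if $x\in\ol D$ and $\B(x,r_3(x)/K)$ meets $E$, then this ball meets no other edge, and in it $D$ coincides with $W_E$.
\item[(iii)] If $x,x+v\in D$ and $|v|<\delta_*$, then $x$ and $Q_0$ lie in the same component of $\{z:z\in D,\ z+v\in D\}$.
\end{itemize}
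\end{lem}

The proof is in the Appendix.

\subsection{The synchronous coupling}

The RBM in $D$ is the diffusion on $\ol D$ generated by $\frac12\Delta$ with Neumann boundary conditions. It has a transition density that is continuous on $(0,\infty)\times\ol D\times\ol D$ and satisfies
\begin{equation}\label{eq:heat}
\begin{aligned}
ct^{-d/2}1\{|x-z|^2\le t\}\le p_t(x,z)&\le Ct^{-d/2}e^{-c|x-z|^2/t},&&t\le1,\\
c\le p_t(x,z)&\le C,&&t\ge1;
\end{aligned}
\end{equation}
see \cite{BH} and \cite[Theorem 3.10]{GS}. The first line also holds in a planar sector. In both settings the upper bound and the strong Markov property give
\begin{equation}\label{eq:modulus}
\lim_{t\downarrow0}\sup_x\P^x\Big(\sup_{s\le t}|X_s-x|\ge a\Big)=0,\qquad a>0.
\end{equation}
By the second line of \eqref{eq:heat}, the ergodic theorem holds from every starting point in $\ol D$, and the invariant law is uniform.

\begin{lem}\label{lem:hit}
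There is $C_1\ge1$ such that for all $x\in D^*$, $0<a\le1/4$ and $T\ge1$,
\begin{align}
\P^x\Big(\inf_{t\le T}r_2(X_t)\le a\Big)&\le C_1\frac{\log(1/r_2(x))+T}{\log(1/a)},\label{eq:hit2}\\
\P^x\Big(\inf_{t\le T}r_3(X_t)\le a\Big)&\le C_1a\Big(\frac1{r_3(x)}+T\Big).\label{eq:hit3}
\end{align}
\end{lem}

\begin{proof}
Let $m\in\{2,3\}$. We may assume $m\le d$. Let $\nu$ be $(d-m)$-dimensional Hausdorff measure on $S_m$, and put $k_t(x):=\int p_t(x,z)\nu(dz)$. A ball of radius $r\le1$ centered on $S_m$ has $\nu$-measure comparable to $r^{d-m}$. Hence \eqref{eq:heat} gives $k_t\le C$ for $t\ge1$, and
$$k_t(x)\le Ct^{-m/2}e^{-cr_m(x)^2/t}\quad(t\le1),\qquad k_t(x)\ge ct^{-m/2}\quad(4r_m(x)^2\le t\le1).$$
Let $\sigma$ be the first time that $r_m(X)\le a$. The strong Markov property at $\sigma$ yields
$$\P^x(\sigma\le T)\inf_{r_m(z)\le a}\int_0^1k_t(z)\,dt\le\int_0^{T+1}k_t(x)\,dt .$$
For $m=2$ the infimum is at least $c\log(1/a)$, and the right side is at most $C(\log(1/r_2(x))+T)$. For $m=3$ the corresponding bounds are $c/a$ and $C(1/r_3(x)+T)$.
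\end{proof}

Letting $a\downarrow0$ in \eqref{eq:hit2} shows that an RBM started in $D^*$ never hits $S_2$. For $x\in D^*$ consider the Skorokhod equation
\begin{equation}\label{eq:sk}
X_t=x+B_t+\sum_Fn_FL^{X,F}_t\in\ol D,
\end{equation}
where $L^{X,F}$ is continuous, nondecreasing, starts at $0$, and increases only when $X\in F$. By Lemma \ref{lem:geom}(i), pasting together half-space Skorokhod maps gives a pathwise unique solution until $S_2$ is approached. Up to that time the solution has the law of the RBM, so it exists for all time. We denote it by $X^x$ when the starting point needs to be shown.

The \emph{synchronous coupling} started at $(x,y)\in D^*\times D^*$ is the strong Markov process $(X,Y)=(X^x,X^y)$. Its law is $\P^{x,y}$, and we set $V:=Y-X$. If $V$ reaches $0$ it stays there. Note also that
\begin{equation}\label{eq:Linf}
L^{X,F}_\infty=\infty\quad\text{a.s. for every facet }F.
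\end{equation}
Indeed, by \eqref{eq:heat}, $X$ is in a small ball near the center of $F$ at infinitely many integer times, and from there it has a fixed chance of gaining a fixed amount of local time on $F$ in unit time.

\section{Main results}\label{sec:main}

\subsection{Exponential synchronization}

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{ass} holds. There is $\lambda=\lambda(D)>0$ such that for all $x,y\in D^*$,
$$\E^{x,y}\Big[\sup_{t\ge0}e^{\lambda t}|X_t-Y_t|\Big]\le4\diam D .$$
In particular, almost surely $|X_t-Y_t|=O(e^{-\lambda t})$.
\end{theorem}

The proof is completed in Section \ref{sec:proofmain}.

\begin{remark}
For distinct $x,y\in D$, the probability that neither process has touched $\partial D$ by time $t$ decays only exponentially. So $\E^{x,y}|V_t|$ cannot decay faster than exponentially. In the torus some hypothesis on the obstacle is needed: if $D+v=D$ and $y=x+v$, then $V$ is constant.
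\end{remark}

\subsection{Polyhedral earthworms}

In the model of \cite{BCP}, the earthworm occupies $(\T\setminus D)-B_t$ at time $t$, and the soil particle that started at $x$ is at $X^x_t-B_t$. Let $\mu_t$ be the image of the uniform distribution on $D$ under $x\mapsto X^x_t-B_t$. Integrating the bound in Theorem \ref{thm:main} over $y$ shows that the soil collapses to a single moving point.

\begin{cor}\label{cor:worm}
In case (b) of Assumption \ref{ass}, and in particular for a small cubical earthworm,
$$\int_\T|z-(X^{x_0}_t-B_t)|\,\mu_t(dz)=O(e^{-\lambda t})\quad\text{a.s.}$$
\end{cor}

For $d=3$ and a sufficiently small ball, \cite[Theorem 1.1]{BCP} states that $\limsup_t|V_t|>0$ a.s.\ whenever $x\ne y$. By Theorem \ref{thm:main}, this fails for every polyhedral approximation of that ball, however fine.

\subsection{The exact rate in polygons}

For a Lipschitz polyhedron $D\subset\R^2$ with interior angles $\xi_1,\dots,\xi_k$ and no two sides perpendicular, define
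$$\Lambda:=\frac1{2|D|}\sum_{i=1}^k\sqrt{\log\frac1{|\cos\xi_i|}} .$$

\begin{theorem}\label{thm:plane}
Let $D\subset\R^2$ be a Lipschitz polyhedron with no two sides perpendicular, and let $x,y\in D$ be distinct. The event $\{X_t\ne Y_t\text{ for all }t\}$ has positive probability. Conditionally on this event,
$$\frac1{t^2}\log\frac1{|X_t-Y_t|}\ \longrightarrow\ \frac{\Lambda^2}{\mathcal N^2}\qquad\text{in distribution as }t\to\infty,$$
where $\mathcal N$ is a standard normal random variable.
\end{theorem}

The polygon may be non-convex and may have holes. The proof, given in Section \ref{sec:plane}, uses Theorem \ref{thm:main} to show that $V$ eventually evolves by exact orthogonal projections.

\section{Contraction properties away from the edges}\label{sec:contract}

The results of this section use only Lemma \ref{lem:geom}(i) and the fact that the normals span the space. They therefore also hold in a planar sector with angle in $(\pi,2\pi)$, with $r_2(x)=|x|$ and a constant $K$ depending on the angle.

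Call the coupling \emph{safe} at time $t$ if $r_2(X_t)>2K|V_t|$.

\begin{lem}\label{lem:diss}
On any time interval on which the coupling is safe,
\begin{equation}\label{eq:diss}
d|V_t|^2=-2\sum_F|V_t\cdot n_F|\,\big(dL^{X,F}_t+dL^{Y,F}_t\big).
\end{equation}
\end{lem}

\begin{proof}
At a safe time, $r_2(X_t)$ and $r_2(Y_t)$ both exceed $K|V_t|$. By Lemma \ref{lem:geom}(i), $V_t\cdot n_F\ge0$ if $X_t\in F$, and $V_t\cdot n_F\le0$ if $Y_t\in F$. Now use $dV=\sum_Fn_F(dL^{Y,F}-dL^{X,F})$.
\end{proof}

\begin{lem}\label{lem:contract}
There is $\gamma\in(0,1)$ such that, if the coupling is safe on $[s,t]$ and $L^{X,F}_t-L^{X,F}_s\ge|V_s|$ for every facet $F$, then $|V_t|\le\gamma|V_s|$.
\end{lem}

\begin{proof}
We may assume $V_s\neq0$. Dividing $V$ and the local times by $|V_s|$, we may assume $|V_s|=1$. By compactness of the sphere, it suffices to find for each unit vector $v$ a number $\eta>0$ such that $|V_s-v|<\eta$ implies $1-|V_t|^2\ge\eta$.

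Let $I:=\{F:v\cdot n_F\ne0\}$, which is nonempty. Let $2\ve:=\min_{F\in I}|v\cdot n_F|$, and choose $\eta$ with $2\eta+\eta/\ve<\ve^2$. Suppose that $|V_s-v|<\eta$ and $1-|V_t|^2<\eta$. Let $\tau$ be the first time in $[s,t]$ at which $|V-v|\ge\ve$, or $t$ if there is none. On $[s,\tau]$ we have $|V\cdot n_F|\ge\ve$ for $F\in I$. So by \eqref{eq:diss}, the total local time gained by $X$ and $Y$ on the facets in $I$ during $[s,\tau]$ is at most $\eta/(2\ve)$. Only these facets change $V\cdot v$. Since $|V_\tau|\le1$,
$$|V_\tau-v|^2\le2-2V_\tau\cdot v\le2\eta+\eta/\ve<\ve^2 .$$
Thus $\tau=t$, and the local time gained on the facets in $I$ during $[s,t]$ is at most $\eta/(2\ve)<1$. This contradicts the hypothesis.
\end{proof}

\begin{lem}\label{lem:lsc}
For $t\ge0$ and relatively open $O\subset\ol D\times\ol D$, the map $(x,y)\mapsto\P^{x,y}((X_t,Y_t)\in O)$ is lower semicontinuous on $D^*\times D^*$.
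\end{lem}

\begin{proof}
By \eqref{eq:diss}, if $2K|x-x'|<\min_{s\le t}r_2(X^x_s)$ then $|X^x_t-X^{x'}_t|\le|x-x'|$. The minimum is a.s.\ positive. The claim follows from Fatou's lemma.
\end{proof}

\section{Estimates for the separation created by an edge}\label{sec:wedge}

The aim of this section is the following bound, which holds over an infinite time horizon.

\begin{prop}\label{prop:wedge}
For every wedge there is $p>0$ such that the synchronous coupling in the wedge, started at any two distinct points off its edge, satisfies
$$\P\Big(\sup_{t\ge0}|V_t|\ge R|V_0|\Big)\le(2/R)^p,\qquad R>0 .$$
\end{prop}

The component of $V$ along the edge is constant, so it is enough to treat a planar sector $W$ with vertex $0$ and angle $\xi$. If $\xi\le\pi$, then $W$ is convex and $|V|$ is nonincreasing. For the rest of the section let $\xi\in(\pi,2\pi)$. The key point is that a contraction by $\gamma^n$ costs only $n^{-1/2}$ in probability.

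\begin{lem}\label{lem:cheap}
There is $c_W\in(0,1)$ such that, whenever $|V_0|=1$ and $2\gamma^n<1$, the process $|V|$ reaches $2\gamma^n$ before it reaches $2$ with probability at least $c_W/\sqrt n$.
\end{lem}

\begin{proof}
We first move $X$ away from the vertex. By \eqref{eq:modulus} and the Gaussian upper bound, there are $t_0,\ve\in(0,1)$, independent of the starting points, for which the following has probability at least $1/2$: neither process moves more than $1/4$ during $[0,t_0]$, and at time $t_0$ both are at distance at least $\ve$ from $W^c$. Let $e$ be the unit vector bisecting $W$. Since $W^c$ is a convex cone containing $-e$, translation in the direction $e$ does not decrease the distance to $W^c$. If $|X_{t_0}|<12K$, require $B_{t_0+s}-B_{t_0}$ to stay within $\ve/2$ of $(24K+1)se$ for $0\le s\le1$. Then neither process touches the boundary during this unit of time. So with probability at least $c$, $|X|$ becomes at least $12K$ at a time up to which $|V|\le3/2$.

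Now start from $|X_0|\ge12K$ and $|V_0|\le3/2$. Put $H_t:=\int_0^t|X_s|^{-2}ds$. It\^o's formula for the complex logarithm gives the skew product representation
$$\log|X_t|=\log|X_0|+\beta(H_t),\qquad\arg X_t=\vartheta(H_t).$$
Here $H_\infty=\infty$, $\beta$ is a Brownian motion, and $\vartheta$ is an independent reflected Brownian motion in $[0,\xi]$. If $l^1,l^2$ are the pushing terms of $\vartheta$ at the two endpoints, then the local times of $X$ on the two sides satisfy $dL^{X,i}_t=|X_t|\,dl^i(H_t)$.

Divide the time axis of $\vartheta$ into consecutive rounds, each ending as soon as $l^1$ and $l^2$ have both increased by $1$. The conditional mean length of a round is at most a constant $C$. So $n$ rounds are completed by time $2Cn$ with probability at least $1/2$. Independently, $\beta>-\log2$ on $[0,2Cn]$ with probability at least $c/\sqrt n$.

If both events occur, then $|X|>6K$ during the $n$ rounds. By \eqref{eq:diss} the coupling stays safe and $|V|$ does not increase. In each round both local times of $X$ grow by at least $6K>|V|$. Lemma \ref{lem:contract}, applied $n$ times, finishes the proof.
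\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wedge}]
Put $q:=c_W/\sqrt n$, and fix $n$ so large that
$$(1-q)\log2+q\log(2\gamma^n)=\log2-c_W\sqrt n\log(1/\gamma)<0 .$$
Then $2\gamma^n<1$, and $(1-q)2^p+q(2\gamma^n)^p\le1$ for some $p>0$. Let $\tau_0:=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $|V|/|V_{\tau_j}|\in\{2\gamma^n,2\}$. By Lemma \ref{lem:cheap}, scaling and the strong Markov property, $Z_j:=|V_{\tau_j}|^p1\{\tau_j<\infty\}$ is a supermartingale. If the $\tau_j$ have a finite limit, then by continuity $V$ vanishes at that limit, and hence ever after. So in every case $\sup_t|V_t|^p\le2^p\sup_jZ_j$. The maximal inequality for nonnegative supermartingales gives the result.
\end{proof}

\section{Local stability of the diagonal}\label{sec:local}

Let $O_\delta:=\{(x,y):x\in Q_0,\ |x-y|\le\delta\}$, which lies in $D\times D$ for small $\delta$. In this section we prove the following.

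\begin{prop}\label{prop:local}
There are $\delta,\lambda_0>0$ and a stopping time $\varphi\in(0,\infty]$ such that for all $(x,y)\in O_\delta$,
$$\E^{x,y}\big[e^{\lambda_0\varphi};\varphi<\infty\big]\le\tfrac14,\qquad\text{and}\qquad|V_t|\le e^{-\lambda_0t}\ \text{ for all $t$ on }\{\varphi=\infty\}.$$
\end{prop}

\subsection{Contraction over a logarithmic time interval}

Fix $\theta:=1/(16C_1)$, with $C_1$ from Lemma \ref{lem:hit}.

\begin{lem}\label{lem:stage}
There are $\eta,\kappa>0$ such that the following holds for all sufficiently small $\delta$. If $x,y\in D^*$, $|x-y|\le\delta$ and $T:=\theta\log(1/\delta)$, then outside an event of $\P^{x,y}$-probability at most $\delta^\kappa$,
$$\inf_{t\le T}r_3(X_t)>\delta^\theta\quad\Longrightarrow\quad\sup_{t\le T}|V_t|\le\delta^{1/2}\ \text{ and }\ |V_T|\le\delta^{1+\eta}.$$
\end{lem}

\begin{proof}
Let $a:=2K\delta^{1/2}$ and $b:=\delta^\theta/(2K)$, so that $a<b$ for small $\delta$. Define
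$$\zeta:=T\wedge\inf\{t:r_3(X_t)\le\delta^\theta\text{ or }|V_t|\ge\delta^{1/2}\}.$$
Set $\tau_0:=0$ and, for $j\ge1$,
$$\sigma_j:=\inf\{t\ge\tau_{j-1}:r_2(X_t)\le a\},\qquad\tau_j:=\inf\{t\ge\sigma_j:r_2(X_t)\ge b\}.$$
Up to time $\zeta$, the coupling is safe outside the intervals $[\sigma_j,\tau_j]$. If $\sigma_j<\zeta$ and $V_{\sigma_j}\ne0$, put
$$G_j:=\sup_{\sigma_j\le t\le\tau_j\wedge\zeta}\log\frac{|V_t|}{|V_{\sigma_j}|},$$
and otherwise put $G_j:=0$. With $G:=\sum_jG_j$, Lemma \ref{lem:diss} gives
\begin{equation}\label{eq:growth}
|V_t|\le\delta e^G,\qquad t\le\zeta .
\end{equation}

\emph{Step 1: growth during one interval.} Suppose $\sigma_j<\zeta$, and let $t\in[\sigma_j,\tau_j\wedge\zeta]$. Then $r_2(X_t)\le b$ and $r_3(X_t)/K\ge2b$. By Lemma \ref{lem:geom}(ii), one edge $E$ is within distance $b$ of $X_t$, and all others are at distance at least $2b$. By continuity, $E$ does not depend on $t$. Moreover $Y_t\in\B(X_t,2b)$, and in this ball $D$ coincides with $W_E$. By pathwise uniqueness, $(X,Y)$ agrees on this interval with the synchronous coupling in $W_E$ started at $(X_{\sigma_j},Y_{\sigma_j})$.

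There are finitely many edges, so Proposition \ref{prop:wedge} gives $p>0$ with $\P(G_j\ge u\mid\F_{\sigma_j})\le2^pe^{-pu}$. Hence there is $p_1>0$, independent of $\delta$, such that
\begin{equation}\label{eq:one}
\E[e^{p_1G_j}\mid\F_{\sigma_j}]\le3/2 .
\end{equation}

\emph{Step 2: total growth.} For $j\ge1$ we have $r_2(X_{\tau_j})=b$. So \eqref{eq:hit2} gives
$$\P(\sigma_{j+1}<\zeta\mid\F_{\tau_j})\le C_1\frac{\log(1/b)+T}{\log(1/a)} .$$
The right side tends to $4C_1\theta=1/4$ as $\delta\to0$, so it is at most $1/2$ for small $\delta$. The variable $G_j$ is $\F_{\tau_j}$-measurable. Using this bound and \eqref{eq:one} alternately, we obtain
\begin{equation}\label{eq:total}
\E e^{p_1G}\le1+\sum_{n\ge1}\E\big[e^{p_1(G_1+\dots+G_n)};\sigma_n<\zeta\big]\le1+\sum_{n\ge1}\Big(\frac32\Big)^n\Big(\frac12\Big)^{n-1}=7 .
\end{equation}

\emph{Step 3: visits to every facet.} For $T_0>1$ and $r_0>0$, call an integer $k\ge0$ \emph{good} if, on the interval $[kT_0+1,(k+1)T_0]$, we have $r_2(X)\ge r_0$ and every $L^{X,F}$ increases by at least $r_0$. For a uniformly distributed starting point, \eqref{eq:Linf} and the polarity of $S_2$ show that $0$ is good with positive probability if $T_0$ is large and $r_0$ is small. Fix such $T_0$ and $r_0$.

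By the lower bound on $p_1(\cdot,\cdot)$ in \eqref{eq:heat}, each $k$ is good with conditional probability at least some $q_0>0$, given $\F_{kT_0}$. The number $N$ of good $k<\lfloor T/T_0\rfloor$ therefore dominates a binomial random variable. So for large $T$,
\begin{equation}\label{eq:tours}
\P\big(N<q_0T/(2T_0)\big)\le e^{-cT}.
\end{equation}
For small $\delta$ we have $r_0>b>\delta^{1/2}$. The intervals attached to good $k$ are then disjoint from every $[\sigma_j,\tau_j]$, and Lemma \ref{lem:contract} applies to those that end by time $\zeta$. Thus
\begin{equation}\label{eq:end}
|V_T|\le\delta e^G\gamma^N\qquad\text{on }\{\zeta=T\}.
\end{equation}

\emph{Step 4: conclusion.} Let $\eta:=\min\{1/4,\ \theta q_0\log(1/\gamma)/(4T_0)\}$. By \eqref{eq:total} and \eqref{eq:tours}, outside an event of probability at most $7\delta^{p_1\eta}+\delta^{c\theta}$ we have $e^G\le\delta^{-\eta}$ and $\gamma^N\le\delta^{2\eta}$. In that case \eqref{eq:growth} gives $|V|\le\delta^{3/4}$ on $[0,\zeta]$. If also $\inf_{t\le T}r_3(X_t)>\delta^\theta$, then $\zeta=T$, and \eqref{eq:end} gives $|V_T|\le\delta^{1+\eta}$.
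\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

\begin{proof}
Put $\delta_k:=\delta^{(1+\eta)^k}$, $t_0:=0$ and $t_{k+1}:=t_k+\theta\log(1/\delta_k)$. Then $t_{k+1}\le C_2\log(1/\delta_k)$, where $C_2:=\theta(1+\eta)/\eta$. Say that stage $k$ \emph{fails} unless
$$\sup_{t_k\le t\le t_{k+1}}|V_t|\le\delta_k^{1/2}\quad\text{and}\quad|V_{t_{k+1}}|\le\delta_{k+1}.$$
Let $\varphi:=t_{k+1}$ if $k$ is the first stage that fails, and let $\varphi:=\infty$ if no stage fails.

If no stage before $k$ fails, then $|V_{t_k}|\le\delta_k$. Apply Lemma \ref{lem:stage} at time $t_k$, and apply \eqref{eq:hit3} to $X$ from time $0$. Since $r_3$ is bounded below on $Q_0$,
$$\P^{x,y}(\varphi=t_{k+1})\le\delta_k^\kappa+\P^x\Big(\inf_{t\le t_{k+1}}r_3(X_t)\le\delta_k^\theta\Big)\le\delta_k^\kappa+C\delta_k^\theta(1+t_{k+1})\le\delta_k^{2\kappa'} .$$
Here $\kappa':=\min(\kappa,\theta)/4$, and the last inequality holds for all $k$ once $\delta$ is small. Let $\lambda_0:=\kappa'/C_2$, so that $e^{\lambda_0t_{k+1}}\le\delta_k^{-\kappa'}$. Then $\E^{x,y}[e^{\lambda_0\varphi};\varphi<\infty]\le\sum_k\delta_k^{\kappa'}$, which is at most $1/4$ for small $\delta$. On $\{\varphi=\infty\}$ we have $e^{\lambda_0t}|V_t|\le\delta_k^{1/2-\kappa'}\le1$ for $t\in[t_k,t_{k+1}]$.
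\end{proof}

\section{Accessibility of the diagonal}\label{sec:access}

\begin{prop}\label{prop:access}
For every $\delta>0$ there are $T_1,q_1>0$ such that, from every starting point in $D^*\times D^*$, the coupling enters $O_\delta$ by time $T_1$ with probability at least $q_1$.
\end{prop}

The proof is in Section \ref{sec:proofaccess}. To prepare for it, fix a starting point in $D\times D$. Let $\M\subset\ol D\times\ol D$ be the closure of the union, over $t>0$, of the supports of the laws of $(X_t,Y_t)$. The set $\M^\circ:=\M\cap(D\times D)$ is dense in $\M$, because $X_t,Y_t\in D$ a.s. By Lemma \ref{lem:lsc} and the Markov property,
\begin{equation}\label{eq:invariant}
\text{if $(x,y)\in\M^\circ$, then the support of $\P^{x,y}((X_1,Y_1)\in\cdot)$ lies in $\M$.}
\end{equation}

For $x,y\in D$ let $\varrho(x,y)$ be the infimum of the lengths of polygonal paths in $D$ from $x$ to $y$. Since $D$ is Lipschitz, $|x-y|\le\varrho(x,y)\le C|x-y|$. So $\varrho$ extends continuously to a metric on $\ol D$. On each $d$-simplex of the triangulation it equals the Euclidean distance.

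\subsection{Moves that preserve $\M$}

\begin{lem}\label{lem:moves}
Let $(x,y)\in\M$.
\begin{itemize}
\item[(i)] If $w:[0,1]\to\R^d$ is continuous, $w(0)=0$, and both $x+w$ and $y+w$ stay in $D$, then $(x+w(1),y+w(1))\in\M$.
\item[(ii)] If $y'\in\ol D$ and $\varrho(y,y')<\dist(x,\partial D)$, then $(x+y'-y,y')\in\M$.
\item[(iii)] If $y$ lies in a facet $F$ and $0\le h<\dist(x,\partial D)$, then $(x-hn_F,y)\in\M$.
\end{itemize}
\end{lem}

\begin{proof}
With positive probability $B$ stays uniformly as close to $w$ as we wish. So (i) follows from \eqref{eq:invariant}.

For (ii), take $(x_k,y_k)\in\M^\circ$ converging to $(x,y)$, and $y_k'\in D$ converging to $y'$. For large $k$ there is a path in $D$ from $y_k$ to $y_k'$ that is shorter than $\dist(x_k,\partial D)$. Apply (i) and pass to the limit.

For (iii), suppose first that $y\notin S_2$. By (ii), $(x+sn_F,y+sn_F)\in\M^\circ$ for small $s>0$. Start the coupling there, and suppose that $B_t$ stays within $\ve$ of $-t(s+h)n_F$ for $t\le1$. For small $\ve$, $X$ does not touch the boundary, and $Y$ is given by the half-space Skorokhod map at $F$. That map is Lipschitz in the uniform norm, so $(X_1,Y_1)$ is within $C\ve$ of $(x-hn_F,y)$. Now use \eqref{eq:invariant}. If $y\in F\cap S_2$, use (ii) to replace $y$ by a nearby $y'\in F\setminus S_2$, apply the case just proved, and let $y'\to y$.
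\end{proof}

\begin{lem}\label{lem:step}
Let $(x,y)\in\M$ with $x\in D$, and let $u$ be a unit vector. There is $v\in\R^d$ with $|v|^2+|v-u|^2=1$ such that, for all small $h>0$,
$$(x+hu,y+hv)\in\M\quad\text{and}\quad\varrho(y,y+hv)=h|v| .$$
\end{lem}

\begin{proof}
Near $y$, the set $\ol D$ coincides with $y+\Gamma$, where $\Gamma$ is a closed cone that need not be convex. Let $v$ be a point of $\Gamma$ nearest to $u$. Since $\Gamma$ is a cone, $v\perp v-u$, which gives $|v|^2+|v-u|^2=1$. For small $h$, the points $y$ and $y+hv$ lie in a common simplex, which gives the formula for $\varrho$.

We claim that $v-u$ is a nonnegative combination of the normals $n_F$ with $y\in F$. By Farkas' lemma, it suffices to show that $(v-u)\cdot w\ge0$ whenever $n_F\cdot w\ge0$ for all such $F$. Fix such a $w$. For almost every $z$ in the interior of $\Gamma$, the ray $\{z+sw:s\ge0\}$ avoids the $(d-2)$-dimensional faces of $\partial\Gamma$ and is not contained in the hyperplane of a facet. If it met $\partial\Gamma$, it would first do so by arriving transversally at a facet from the inside, which forces $n_F\cdot w<0$. So the ray stays in $\Gamma$. Such points $z$ are dense in $\Gamma$, and hence $v+sw\in\Gamma$ for all $s\ge0$. Minimality of $|v-u|$ now gives $(v-u)\cdot w\ge0$.

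By the claim and repeated use of Lemma \ref{lem:moves}(iii), $(x-h(v-u),y)\in\M$ for small $h$. Apply Lemma \ref{lem:moves}(ii) with $y'=y+hv$.
\end{proof}

\begin{lem}\label{lem:pursuit}
For all $(x,y)\in\M$, $x'\in\ol D$ and $\ve>0$, there is $y'$ with $(x',y')\in\M$ and
\begin{equation}\label{eq:pursuit}
\varrho(y,y')+\ve\,|(y'-x')-(y-x)|\le\sqrt{1+\ve^2}\,\varrho(x,x').
\end{equation}
\end{lem}

\begin{proof}
Consider first a segment $\{x+su:0\le s\le l\}\subset D$, with $|u|=1$. Let $J$ be the set of $s\in[0,l]$ for which there is $y_s$ with
$$(x+su,y_s)\in\M\quad\text{and}\quad\varrho(y,y_s)+\ve|y_s-y-su|\le s\sqrt{1+\ve^2}.$$
The set $J$ contains $0$, and it is closed because $\M$ is compact. The vector $v$ in Lemma \ref{lem:step} satisfies $|v|+\ve|v-u|\le\sqrt{1+\ve^2}$. So that lemma and the triangle inequality show that the maximum of $J$ cannot be less than $l$.

Concatenating segments gives \eqref{eq:pursuit} for $x,x'\in D$, with the length of any polygonal path in $D$ from $x$ to $x'$ in place of $\varrho(x,x')$. The general case follows by approximation, since $\M^\circ$ is dense in the compact set $\M$ and $\varrho$ is continuous.
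\end{proof}

\subsection{Proof of Proposition \ref{prop:access}}\label{sec:proofaccess}

\begin{lem}\label{lem:diag}
The set $\M$ meets the diagonal.
\end{lem}

\begin{proof}
Let $(x,y)$ minimize $\varrho$ on $\M$. Let $m$ be the minimum, put $v:=y-x$, and suppose that $v\ne0$. Apply Lemma \ref{lem:pursuit} with $x'=y$. Since $\varrho(y,y')\ge m$, we get
$$|y'-y-v|\le\ve m/2\quad\text{and}\quad\varrho(y,y')\le m\sqrt{1+\ve^2}.$$
Letting $\ve\to0$ shows that $(y,y+v)$ is another minimizer in $\M$. By induction,
\begin{equation}\label{eq:orbit}
(x+kv,\ x+(k+1)v)\in\M,\qquad k\ge0.
\end{equation}
In case (a) of Assumption \ref{ass}, this contradicts the boundedness of $D$.

In case (b), let $\mathbb B$ be a closed ball of radius $R:=\ell/10$ whose interior contains $\T\setminus D$. For $w\in\T$, the set $U(w):=\{z:z\notin\mathbb B,\ z+w\notin\mathbb B\}$ is open and connected. Call $w$ \emph{free} if $(z,z+w)\in\M$ for some $z\in U(w)$. By Lemma \ref{lem:moves}(i), this then holds for all $z\in U(w)$, and so the free vectors form a closed set. If $|w|>2R$, then $\mathbb B$ and $\mathbb B-w$ are disjoint, and $\{z:z\in D,\ z+w\in D\}$ is connected. Since $\M^\circ$ is dense in $\M$, any difference $w$ of a pair in $\M$ with $|w|>2R$ is therefore free.

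The vector $v$ in \eqref{eq:orbit} is free. We have just seen this if $|v|>2R$. If $|v|\le2R$, note that a straight line that leaves $\mathbb B$ travels at least $8R$ before returning to it. So two consecutive points $x+kv$ lie outside $\mathbb B$.

Let $w$ be a shortest free vector. Suppose that $w\ne0$, and put $e:=w/|w|$. Regard $\T\setminus D$ as a subset of $\R^d$, and choose a line with direction $e$ that first meets this set at a point $y^*\in F\setminus S_2$, where $F$ is a facet with $n_F\cdot e<0$. Then $x^*:=y^*-w$ lies in $D$, and for each small $s>0$ and all $w'$ close enough to $w$,
\begin{equation}\label{eq:free}
(y^*-se-w',\ y^*-se)\in\M\quad\Longleftrightarrow\quad w'\text{ is free}.
\end{equation}
Indeed, if $|w|>2R$, this follows from the connectedness noted above. If $|w|\le2R$, increase $s$ to $3R$. Both points stay in $D$ and end outside $\mathbb B$, so Lemma \ref{lem:moves}(i) applies in both directions.

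Taking $w'=w$ and $s\to0$ in \eqref{eq:free} gives $(x^*,y^*)\in\M$. Parts (iii) and (ii) of Lemma \ref{lem:moves} then give $(x^*-hn_F-se,\ y^*-se)\in\M$ for all small $h,s>0$. By \eqref{eq:free}, $w+hn_F$ is free for small $h$, and it is shorter than $w$. This contradiction shows that $0$ is free, so $\M$ meets the diagonal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:access}]
By Lemma \ref{lem:diag} there are $(x_k,y_k)\in\M^\circ$ with $y_k-x_k\to0$. By Lemmas \ref{lem:geom}(iii) and \ref{lem:moves}(i), $(x_0,x_0+y_k-x_k)\in\M$ for large $k$. Hence $(x_0,x_0)\in\M$. So for every starting point in $D\times D$ there is a time at which the coupling is in the interior of $O_\delta$ with positive probability.

By \eqref{eq:heat} there is a compact set $Q\subset D$ such that $\P^{x,y}(X_1\in Q,\ Y_1\in Q)\ge1/2$ for all $x,y\in D^*$. By Lemma \ref{lem:lsc} and compactness, the assertion of the proposition holds uniformly for starting points in $Q\times Q$. The Markov property at time $1$ completes the proof.
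\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\begin{proof}
Take $\delta$, $\lambda_0$ and $\varphi$ from Proposition \ref{prop:local}. By Proposition \ref{prop:access}, the entrance time $\sigma$ of $O_\delta$ has exponential tails, uniformly in the starting point. Choose $\lambda\in(0,\lambda_0]$ with $\sup_{x,y}\E^{x,y}e^{\lambda\sigma}\le2$.

Wait until the coupling enters $O_\delta$, and then run it for the time $\varphi$ of the shifted process. If this time is finite, repeat. Each attempt ends with conditional probability at most $1/4$, so a.s.\ some attempt never ends. Let $\Theta$ be the time at which it begins. Decomposing according to the number $j$ of earlier attempts, and using the strong Markov property, we get
$$\E^{x,y}e^{\lambda\Theta}\le\sum_{j\ge0}2^{j+1}4^{-j}=4 .$$
We have $|V_t|\le1$ for $t\le\Theta$, and $|V_t|\le e^{-\lambda(t-\Theta)}$ for $t\ge\Theta$. Hence $\sup_te^{\lambda t}|V_t|\le e^{\lambda\Theta}$. This proves the theorem when $\diam D=1$, and scaling gives the general case.
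\end{proof}

\section{The rate of synchronization in polygons}\label{sec:plane}

In this section $D$ is as in Theorem \ref{thm:plane}. We triangulate it without adding boundary vertices, so the facets are the sides and $S_2=\{v_1,\dots,v_k\}$ is the set of corners.

Let $\tau_1$ be the first time that $X$ hits $\partial D$. Let $\tau_{j+1}$ be the first time after $\tau_j$ that $X$ hits a side not parallel to the side hit at $\tau_j$, and let $\alpha_j\in(0,\pi/2)$ be the angle between these two sides. The $\tau_j$ are finite by \eqref{eq:Linf}, and $\tau_j\to\infty$ because $X$ avoids the corners. Define
$$A_t:=\sum_{j:\,\tau_{j+1}\le t}\log\frac1{\cos\alpha_j}.$$
Each summand lies between two positive constants. We first find the asymptotics of $A$, and then compare $A$ with $\log(1/|V|)$.

\subsection{Asymptotics of the product of projections}

\begin{lem}\label{lem:A}
Let $x\in D^*$. Almost surely $A_t/t^{3/2}\to\infty$. Moreover, conditionally on any event $G\in\F_\infty$ of positive probability, $A_t/t^2$ converges in distribution to $\Lambda^2/\mathcal N^2$.
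\end{lem}

\begin{proof}
\emph{Step 1: an auxiliary martingale.} Choose $r$ so small that the discs $\B(v_i,3r)$ are disjoint and $D$ coincides with a sector in each. Let $\chi$ be smooth on $(0,\infty)$, with $\chi(s)=\log s$ for $s\le r$ and $\chi(s)=0$ for $s\ge2r$. Put
$$w_i:=\xi_i^{-2}\log\frac1{|\cos\xi_i|},\qquad h(z):=\sum_i\sqrt{w_i}\,\chi(|z-v_i|).$$
The function $h$ is bounded above, and its normal derivative vanishes on the sides. Off the corners $\Delta h$ is bounded, and polar coordinates give $\int_D\Delta h=-\sum_i\xi_i\sqrt{w_i}=-2|D|\Lambda$. By It\^o's formula and the ergodic theorem, the local martingale $M_t:=\int_0^t\nabla h(X_s)\cdot dB_s$ satisfies
\begin{equation}\label{eq:M}
M_t=h(X_t)-h(x)-\frac12\int_0^t\Delta h(X_s)\,ds=h(X_t)+\Lambda t+o(t)\quad\text{a.s.}
\end{equation}
In particular $M_t\le C_x(1+t)$ for a constant $C_x$. By \eqref{eq:heat} the variables $h(X_t)$, $t\ge1$, are tight, so $M_t/t\to\Lambda$ in probability.

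Fix $s>0$. The local martingales
$$Z^t_u:=\exp\Big(\frac stM_u-\frac{s^2}{2t^2}\langle M\rangle_u\Big),\qquad0\le u\le t,$$
are bounded uniformly in $t\ge1$. So for $G\in\F_n$ we have $\E[Z^t_t;G]=\E[Z^t_n;G]\to\P(G)$ as $t\to\infty$. By boundedness, $\E[Z^t_t;G]\to\P(G)$ for every $G\in\F_\infty$. Therefore
$$\E\Big[\exp\Big(-\frac{s^2}{2}\,\frac{\langle M\rangle_t}{t^2}\Big)\,\Big|\,G\Big]\longrightarrow e^{-s\Lambda}=\E\exp\Big(-\frac{s^2}2\,\frac{\Lambda^2}{\mathcal N^2}\Big).$$

Next, by the ergodic theorem, a.s.\ for all large $t$ there is $u\in[t/2,t]$ with $h(X_u)=0$. Then \eqref{eq:M} gives $\sup_{u\le t}M_u\ge\Lambda t/3$ for large $t$. Write $M$ as a time-changed Brownian motion. The law of the iterated logarithm shows that a.s.\ $\langle M\rangle_t\ge t^{7/4}$ for large $t$. Both assertions of the lemma thus hold for $\langle M\rangle$, and it remains to show that $A_t/\langle M\rangle_t\to1$ a.s.

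\emph{Step 2: comparison of $A$ with $\langle M\rangle$.} A \emph{sojourn} at $v_i$ starts when $|X-v_i|\le r$ and lasts until $|X-v_i|=2r$. Let $H^i_t$ be the integral of $|X_s-v_i|^{-2}$ over the part of $[0,t]$ spent in sojourns at $v_i$. Then $\langle M\rangle_t=\sum_iw_iH^i_t+O(t)$.

By \eqref{eq:modulus} and the strong Markov property, for each $a>0$ the maximal number of non-overlapping subintervals of $[0,t]$ on which $X$ oscillates by at least $a$ is a.s.\ $O(t)$. So there are $O(t)$ sojourns up to time $t$. Likewise, there are $O(t)$ indices $j$ such that $\tau_{j+1}\le t$ and the times $\tau_j$, $\tau_{j+1}$ do not belong to a common sojourn.

At the start of a sojourn at $v_i$, mark one of the two sides at $v_i$. Whenever $X$ touches the unmarked side during the sojourn, move the mark to that side. Let $N^i_t$ be the total number of moves by time $t$. By the previous paragraph,
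$$A_t=\sum_iw_i\xi_i^2N^i_t+O(t).$$
During a sojourn, let $f$ be the square of the angle, measured inside the sector, from the marked side to $X-v_i$. Then $0\le f\le\xi_i^2$, and $f$ jumps by $-\xi_i^2$ at each move. Between moves, It\^o's formula shows that $df$ equals $dH^i$ plus a martingale increment with quadratic variation at most $4\xi_i^2\,dH^i$. There is no local time term, because the gradient of the squared angle vanishes on the marked side. Summing over sojourns gives
$$\xi_i^2N^i_t=H^i_t+M^i_t+O(t),$$
where $M^i$ is a continuous local martingale with $\langle M^i\rangle\le4\xi_i^2H^i$. By the strong law for martingales, $M^i_t=o(H^i_t)+O(1)$. Hence $A_t=(1+o(1))\langle M\rangle_t+O(t)$. Since $\langle M\rangle_t/t\to\infty$, the proof is complete.
\end{proof}

\subsection{The difference process is eventually a product of projections}

For $b>0$ define the event
$$\mathcal G_b:=\big\{A_t\ge t^{3/2}-b\ \text{ and }\ r_2(X_t)\ge\exp(-t^{5/4}-b)\ \text{ for all }t\ge0\big\}.$$
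Apply \eqref{eq:hit2} with $T=2^{n+1}$ and $a=\exp(-2^{5n/4})$, and use the Borel--Cantelli lemma. Together with Lemma \ref{lem:A}, this gives
\begin{equation}\label{eq:Gb}
\lim_{b\to\infty}\P^x(\mathcal G_b)=1,\qquad x\in D^* .
\end{equation}
Let $\Pi_j$ be the orthogonal projection onto the direction of the side hit by $X$ at $\tau_j$.

\begin{lem}\label{lem:exact}
For each $\ve\in(0,1/(16K)]$ there is an event $\mathcal C_\ve$, determined by $X$, with $\sup_{x\in D^*}\P^x(\mathcal C_\ve^c)\le C\ve$ and the following property. For each $b$ there is $\delta(\ve,b)>0$ such that, if $|V_0|\le\delta(\ve,b)$, then on $\mathcal C_\ve\cap\mathcal G_b$,
$$c\,|\Pi_1V_0|\le e^{A_t}|V_t|\le C\,|\Pi_1V_0|\qquad\text{for all large }t .$$
\end{lem}

\begin{proof}
Put $\ve_j:=\ve j^{-2}$. Let $s_1$ be the first time that $X$ is within distance $\ve_1r_2(X)$ of a side, and call this side $F_1$. Let $s_{j+1}$ be the first time after $s_j$ that $X$ is within distance $\ve_{j+1}r_2(X)$ of a side not parallel to $F_j$, and call this side $F_{j+1}$. Put $R_j:=r_2(X_{s_j})$.

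Apply Lemma \ref{lem:geom}(i) at the point of $F_j$ nearest to $X_{s_j}$. It shows that in $\B(X_{s_j},R_j/(2K))$ the domain is a half-plane bounded by $F_j$. Hence the first time $u_j$ after $s_j$ at which $X$ leaves $\B(X_{s_j},R_j/(4K))$ satisfies $u_j<s_{j+1}$. Let $\mathcal C_\ve$ be the event that, for every $j$, $L^{X,F_j}$ increases by at least $\ve_jR_j$ on $[s_j,u_j]$.

If this fails for a given $j$, then $B_{s_j+\cdot}-B_{s_j}$ travels a distance $R_j/(8K)$ before its component along $n_{F_j}$ reaches $-2\ve_jR_j$. By the harmonic measure estimate in a half-disc, this has probability at most $C\ve_j$. Thus $\P^x(\mathcal C_\ve^c)\le C\ve$. On $\mathcal C_\ve$ we have $\tau_j\in[s_j,u_j]$, and the side hit at $\tau_j$ is $F_j$.

Now suppose that $\mathcal C_\ve\cap\mathcal G_b$ occurs and $|V_0|\le\delta$. Since $A=0$ on $[0,s_1]$, we have $s_1\le b^{2/3}$, and $r_2(X)$ is bounded below on $[0,s_1]$ in terms of $b$. So for small $\delta$ neither process touches $\partial D$ before $s_1$, and $V_{s_1}=V_0$. We show by induction that
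\begin{equation}\label{eq:proj}
\text{the coupling is safe on }[s_j,s_{j+1}]\quad\text{and}\quad V_{s_{j+1}}=\Pi_jV_{s_j}.
\end{equation}
Assume this for all indices less than $j$. Let $a_j:=\sum_{i\le j}\log(1/\cos\alpha_i)$. Then $|V_{s_j}|\le C\delta e^{-a_j}$. Also $a_j\ge cj$, and $a_j\ge A_t\ge t^{3/2}-b$ for $t\le s_{j+1}$. So for $t\in[s_j,s_{j+1}]$,
$$|V_{s_j}|\le C\delta\exp\Big(-\frac{cj+t^{3/2}-b}2\Big)<\frac{\ve_{j+1}}2\,e^{-t^{5/4}-b}\le\frac{\ve_{j+1}}2\,r_2(X_t),$$
provided that $\delta$ is below a threshold $\delta(\ve,b)$ that does not depend on $j$ or $t$. By \eqref{eq:diss} and continuity, the coupling stays safe and $|V_t|\le|V_{s_j}|$ on $[s_j,s_{j+1}]$.

On this interval $X_t$ is at distance at least $\ve_{j+1}r_2(X_t)>|V_t|$ from all sides not parallel to $F_j$, so neither process touches them. Hence $\Pi_jV$ is constant. By \eqref{eq:diss}, $|V\cdot n_{F_j}|$ decreases at unit rate with respect to the total local time of $X$ and $Y$ until it vanishes, and then remains zero. The local time gained is at least $\ve_jR_j>|V_{s_j}|$. This proves \eqref{eq:proj}.

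By \eqref{eq:proj}, $|V_{s_{j+1}}|=|\Pi_1V_0|e^{-a_{j-1}}$, where $a_0:=0$. For $j\ge2$ and $t\in[s_j,s_{j+1}]$ we have $a_{j-2}\le A_t\le a_j$. Since $|V|$ is nonincreasing, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

\begin{proof}
Apply Lemma \ref{lem:exact} to the coupling shifted by a time $n\ge1$. For the shifted process, $\mathcal C_\ve$ fails with probability at most $C\ve$. By \eqref{eq:heat}, $\mathcal G_b$ fails with probability at most $C\int_D\P^z(\mathcal G_b^c)\,dz$. This bound does not depend on $n$, and by \eqref{eq:Gb} it tends to $0$ as $b\to\infty$. By Theorem \ref{thm:main}, $\P(|V_n|>\delta(\ve,b))\to0$ as $n\to\infty$. Finally, the functional $A$ of the shifted process differs from $A_{n+\cdot}-A_n$ by a bounded amount.

Let $n\to\infty$, then $b\to\infty$ and $\ve\to0$. We conclude that a.s.\ either $X$ and $Y$ meet, or $\log(1/|V_t|)-A_t$ is bounded. In view of Lemma \ref{lem:A}, it remains to show that with positive probability they never meet.

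Choose two non-parallel sides. There is $c_1>0$ such that, from any point of $Q_0$, each of them is the first side hit with probability at least $3c_1$. A nonzero vector is perpendicular to at most one of them. So $\P^z(\Pi_1v\ne0)\ge3c_1$ for all $z\in Q_0$ and $v\ne0$. Choose $\ve$ with $\sup_z\P^z(\mathcal C_\ve^c)\le c_1$. By \eqref{eq:Gb}, choose $b$ such that
$$Q_1:=\{z\in Q_0:\P^z(\mathcal G_b^c)\le c_1\}$$
has positive area. Let $\delta:=\min(\delta(\ve,b),\delta_*)$. By Lemma \ref{lem:exact}, if $X_0\in Q_1$ and $0<|V_0|<\delta$, then the processes never meet with probability at least $c_1$.

Since $|V|$ is continuous, starts positive and tends to $0$, there is a rational time $t$ at which, with positive probability, $X_t,Y_t\in D$ and $0<|V_t|<\delta$. By Lemma \ref{lem:geom}(iii), the component of $\{z:z\in D,\ z+V_t\in D\}$ that contains $X_t$ also contains $Q_0$. Brownian motion killed on leaving this component has a strictly positive density. So with positive probability $X_{t+1}\in Q_1$ and $V_{t+1}=V_t$. The Markov property completes the proof.
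\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:geom}}

\begin{proof}
Hoffman's theorem \cite{Ho} states that the distance from a point to a nonempty convex polyhedron is at most a constant times the largest violation of its defining inequalities. Disjoint simplices are at positive distance. Hence there is $K\ge1$ such that, for all simplices $\sigma,\sigma'$ of the triangulation and all $x\in\ol D$,
\begin{equation}\label{eq:hoffman}
\dist(x,\sigma\cap\sigma')\le K\max\{\dist(x,\sigma),\dist(x,\sigma')\}.
\end{equation}
In the torus we apply this in local Euclidean coordinates, and take $K$ so large that balls of radius $1/K$ are embedded.

(i) The relative boundary of $F$ lies in $S_2$, and so does $F\cap F'$ for any other facet $F'$. By \eqref{eq:hoffman}, the part of $\partial D$ in $\B(x,r_2(x)/K)$ is the section of this ball by the hyperplane of $F$. A Lipschitz domain lies on exactly one side of its boundary, and (i) follows.

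(ii) If a simplex $\sigma\subset\partial D$ does not contain $E$, then $\sigma\cap E\subset S_3$. By \eqref{eq:hoffman}, $\B(x,r_3(x)/K)$ cannot meet both $E$ and $\sigma$. Since $\partial D$ is a topological manifold, exactly two facets contain $E$. The ball meets none of their other edges, so inside the ball they coincide with two half-hyperplanes bounded by the affine hull of $E$. These half-hyperplanes bound two wedges, and $W_E$ is the one on the side of the inward normals.

(iii) Each $z\in\ol D$ has a neighborhood $U_z$ and a vector $e_z$ such that $(U_z\cap D)+se_z\subset D$ for $0\le s\le1$, and $(U_z\cap D)+e_z$ is relatively compact in $D$. For $z\in D$ take $e_z=0$, and for $z\in\partial D$ take a short upward vector in a Lipschitz chart. Choose a finite subcover of $\ol D$. Choose also a compact path-connected set $Q\subset D$ that contains $Q_0$ and the corresponding sets $(U_z\cap D)+e_z$. Let $\delta_*$ be smaller than both $\dist(Q,\partial D)$ and a Lebesgue number of the subcover. If $|v|<\delta_*$, then $x$ and $x+v$ lie in a common $U_z$. Translate both by $e_z$, and then translate both along a path in $Q$ from $x+e_z$ to any given point of $Q_0$. Both points remain in $D$ throughout.
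\end{proof}

\end{document}
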